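\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\negl}{O(\mu^{-\infty})}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Large gaps in the Neumann spectrum]{On large gaps in the Neumann
  spectrum\\ of bounded Euclidean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In every dimension $N\geq3$, we construct bounded domains of $\R^N$
  whose Neumann Laplacian has compact resolvent and arbitrarily large
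  gaps between consecutive eigenvalues. First, we show that a small
  singular perturbation of any smooth domain with connected boundary
  opens a gap of order $\sqrt\lambda$ around any prescribed large
  energy $\lambda$. We then iterate: for every positive function
  $\omega$ vanishing at infinity, we obtain one domain with
  $\lambda_{k+1}-\lambda_k\geq\omega(\lambda_k)\sqrt{\lambda_k}$ for
  infinitely many $k$. This is optimal up to the factor $\omega$. On
  such a domain, all reaction-diffusion systems with scalar diffusion
  and Lipschitz nonlinearity have inertial manifolds.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the following question: can the Laplace
eigenvalues of a bounded domain of $\R^N$, $N\geq3$, satisfy
\begin{equation}\label{eq:gap}
  \limsup_{k\to\infty}\,(\lambda_{k+1}-\lambda_k)=+\infty\,?
\end{equation}
We give a positive answer under Neumann boundary conditions, and we
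determine how large the gaps can be, up to an arbitrarily slowly
vanishing factor.

Condition \eqref{eq:gap} has been central to the theory of dissipative
equations since the introduction of inertial manifolds by Foias, Sell
and Temam \cite{FST}. A semilinear parabolic equation has such a
manifold, and thus reduces to finitely many ordinary differential
equations, as soon as some gap of the linear part exceeds twice the
Lipschitz constant of the nonlinearity \cite{Mik,Rom}. For abstract
equations this requirement cannot be dropped \cite{EKZ}. Weyl's law
yields \eqref{eq:gap} for $N=1$, but it gives a bounded mean spacing
for $N=2$ and a vanishing one for $N\geq3$. The classical examples of
\eqref{eq:gap} rely on arithmetic or on symmetry: they include the
square, by Richards' theorem on sums of two squares \cite{Ric}, and
the round spheres, whose gaps have order $\sqrt{\lambda_k}$. The gaps
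of the three-dimensional cube are bounded. The survey \cite{Zel23}
notes that, in dimension three or higher, arbitrarily large gaps are
found only in very exceptional cases such as the sphere. We know of no
earlier example among bounded domains of $\R^N$ with $N\geq3$.

In the absence of gaps, Mallet-Paret and Sell \cite{MPS} developed the
principle of spatial averaging, which covers scalar equations on the
three-dimensional cube; see \cite{Kwe,KLSZ} for extensions. This
method needs special geometries and does not apply to general
systems; see also \cite{MPSS} for obstructions in dimension four.
Other approaches use thin domains, with thickness depending on the
nonlinearity \cite{PR}, or insert an artificial gap by modifying the
equation \cite{KS}.

On the spectral side, singular perturbations make the Neumann
Laplacian very flexible. Colin de Verdi\`ere \cite{CdV} prescribed
finitely many of its eigenvalues, and Hempel, Seco and Simon
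\cite{HSS} prescribed its essential spectrum. Small resonators have
been used to open gaps at fixed energies in periodic domains
\cite{Khr}; their effect along the boundary of a bounded domain is
studied in \cite{CK}. The opposite problem of arbitrarily small gaps
is treated, for planar Dirichlet spectra, in \cite{Bou}. These results
do not reach \eqref{eq:gap}. There the body of the domain is fixed
while the energy tends to infinity, so an unbounded number of
eigenvalues, with unknown eigenfunctions, must be removed from an
interval at the same time.

We prove two main results. Theorem \ref{t:one} opens a gap of order
$\mu$ around any large energy $\mu^2$, by attaching thin tubes to the
boundary of a given smooth domain. Before the perturbation, an
interval of this length contains on average about $\mu^{N-1}$
eigenvalues. Since the perturbation becomes negligible at low energies
as $\mu\to\infty$, it can be repeated. This leads to Theorem
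\ref{t:main}, which provides domains satisfying \eqref{eq:gap} with
gaps almost as large as those of the sphere.

The mechanism is the following. If $H$ is the Neumann Laplacian and
$A=H-\mu^2$, we couple the domain, through its boundary, to a network
of tubes that behaves like $-A$ near the energy $\mu^2$. Formally, for
symmetric $A$ and $B$, the system $Au+Bv=f$, $Bu-Av=g$ reads
$(A+iB)(u-iv)=f+ig$. Hence the coupled self-adjoint problem has a gap
whenever the \emph{damped} operator $A+iB$ has a small inverse, and
this is always the case for damping on the whole boundary
\cite{BLR,BSW}. Several ideas come from elsewhere. Pairing a medium
with its negative is the principle of complementary media in optics
\cite{PeR}, and is known to produce band gaps in layered media
\cite{LZCS}. The synthesis of a prescribed response at one frequency
by a network appears in \cite{MS}, the approximation of thin Neumann
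tubes by graphs in \cite{KZ,RS}, and the exponential horn in
\cite{Web}.

Precise statements are given in the next section.

\section{Statement of the main results}

\subsection{Statement of the problem}
Let $N\geq3$. For a bounded open set $D\subset\R^N$, the Neumann
Laplacian is the self-adjoint operator in $L^2(D)$ associated with the
form $\int_D|\nabla u|^2\,dx$ on $H^1(D)$. We set
\[
  \lambda_k(D)=\inf_{\substack{E\subset H^1(D)\\ \dim E=k}}\
  \sup_{u\in E\setminus\{0\}}
  \frac{\int_D|\nabla u|^2\,dx}{\int_Du^2\,dx},\qquad k\geq1 .
\]
If the embedding $H^1(D)\subset L^2(D)$ is compact, the spectrum
consists of these numbers, which are the eigenvalues repeated
according to multiplicity.

There is a universal bound on the gaps. Let $B\subset D$ be a ball and
$\chi\in C_c^\infty(B)\setminus\{0\}$. Applying $-\Delta-t$ to
$\chi(x)e^{i\sqrt t x_1}$, we find $C_B>0$ such that
\begin{equation}\label{eq:upper}
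  \text{the spectrum meets }[\,t-C_B\sqrt t,\ t+C_B\sqrt t\,]
  \quad\text{for every }t\geq1 .
\end{equation}
Thus a discrete Neumann spectrum always satisfies
$\lambda_{k+1}-\lambda_k=O(\sqrt{\lambda_k})$.

\subsection{Small enlargements}
We measure the size of a perturbation as follows.

\begin{definition}
  Let $D\subset D'$ be bounded open sets and $\eta>0$. We call $D'$ an
  \emph{$\eta$-enlargement} of $D$ if
  \[
    \int_{D'\setminus D}u^2\,dx\leq\eta\,\|u\|_{H^1(D')}^2
    \quad\text{for every }u\in H^1(D').
  \]
  A bounded domain is \emph{admissible} if its boundary is connected
  and of class $C^\infty$.
\end{definition}

Taking $u=1$ gives $|D'\setminus D|\leq\eta|D'|$. The parameters $\eta$
add up under successive enlargements, including countable increasing
unions. Small enlargements also have little effect on any fixed
eigenvalue.

\begin{lemma}\label{l:stab}
  Let $D$ be a bounded Lipschitz domain and let $D_j$ be
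  $\eta_j$-enlargements of $D$, with $\eta_j\to0$. Then
  $\lambda_k(D_j)\to\lambda_k(D)$ for every $k$.
\end{lemma}
\begin{proof}
  Since $|D_j\setminus D|\to0$ and restrictions of
  $C_c^\infty(\R^N)$-functions are dense in $H^1(D)$, we have
  $\limsup_j\lambda_k(D_j)\leq\lambda_k(D)$. Conversely, suppose that
  the Rayleigh quotient is at most $t$ on a $k$-dimensional subspace
  of $H^1(D_j)$. On this subspace
  $\int_Du^2\geq(1-\eta_j(1+t))\int_{D_j}u^2$. Hence
  $\lambda_k(D)\leq t/(1-\eta_j(1+t))$ whenever the denominator is
  positive.
\end{proof}

\subsection{Main results}
The first result creates one gap of the largest possible order.

\begin{theorem}\label{t:one}
  Let $N\geq3$, let $\Omega\subset\R^N$ be an admissible domain, and
  let $\mathcal O\supset\overline\Omega$ be a bounded open set. There
  exist $c,C,\mu_0>0$ with the following property. For every
  $\mu\geq\mu_0$ there is an admissible domain $\Omega_\mu$, with
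  $\overline{\Omega_\mu}\subset\mathcal O$, such that
  \begin{enumerate}[\rm (i)]
  \item $\Omega_\mu$ is a $C\mu^{-1/3}$-enlargement of $\Omega$;
  \item $\Omega_\mu$ has no Neumann eigenvalue in
    $[\mu^2-c\mu,\ \mu^2+c\mu]$.
  \end{enumerate}
\end{theorem}

By iteration we obtain infinitely many gaps in a single domain.

\begin{theorem}\label{t:main}
  Let $N$, $\Omega$ and $\mathcal O$ be as in Theorem \ref{t:one}. Let
  $\eta>0$, and let $\omega:[0,\infty)\to(0,\infty)$ satisfy
  $\omega(t)\to0$ as $t\to\infty$. Then there exists a connected
  $\eta$-enlargement $\Omega_\infty\subset\mathcal O$ of $\Omega$ such
  that the embedding $H^1(\Omega_\infty)\subset L^2(\Omega_\infty)$ is
  compact and the eigenvalues $\lambda_k=\lambda_k(\Omega_\infty)$
  satisfy
  \[
    \lambda_{k+1}-\lambda_k\geq\omega(\lambda_k)\sqrt{\lambda_k}
    \quad\text{for infinitely many }k .
  \]
\end{theorem}

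With $\omega(t)=1/\log(2+t)$, for instance, we get \eqref{eq:gap}. By
\eqref{eq:upper}, the exponent $1/2$ cannot be increased. By Lemma
\ref{l:stab}, the volume and any finite number of eigenvalues of
$\Omega_\infty$ can be made as close as we wish to those of $\Omega$.

Recall that an \emph{inertial manifold} is a finite-dimensional
invariant Lipschitz graph such that every trajectory converges
exponentially to a trajectory lying on it.

\begin{corollary}\label{c:im}
  The domain $\Omega_\infty$ can be chosen so that the following
  holds. Let $m\geq1$ and $d>0$. Let
  $f:\Omega_\infty\times\R^m\to\R^m$ be measurable in $x$ and globally
  Lipschitz in $u$, uniformly in $x$, with $f(\cdot,0)\in L^2$. Then
  the system
  \[
    \partial_tu=d\,\Delta u+f(x,u)
  \]
  with Neumann conditions has an inertial manifold in
  $L^2(\Omega_\infty;\R^m)$.
\end{corollary}

\begin{remark}
  The domains in Theorem \ref{t:one} are smooth, but no boundary
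  regularity is claimed for $\Omega_\infty$. We do not settle
  \eqref{eq:gap} for a fixed smooth domain or for Dirichlet
  conditions, nor do we decide whether $\omega$ can be a positive
  constant. The assumption $N\geq3$ allows the tubes to avoid each
  other.
\end{remark}

The proofs are arranged as follows. In Section \ref{s:model} we
estimate the solutions of a model problem, in which $\Omega$ is
coupled to a negative copy of itself. In Section \ref{s:constr} we
discretize the copy and turn it into a system of tubes. In Section
\ref{s:tubes} we compare the resulting domain with the underlying
graph. Section \ref{s:proofs} shows that the gap opens and contains
the proofs of the main results.

\section{A model problem}\label{s:model}

We fix $\Omega$ and $\mathcal O$ as in Theorem \ref{t:one}, and $\mu$
is always large. The letters $c,C$ denote positive constants depending
only on $\Omega$, $\mathcal O$ and a parameter $\e$, which will itself
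be fixed in terms of $\Omega$ and $\mathcal O$. We call a quantity
\emph{negligible}, and write $\negl$, if it is $O(\mu^{-m})$ for every
$m$. Functions are real-valued. The symbols $\|\cdot\|$ and
$\ip\cdot\cdot$ refer to $L^2$ on the set where the functions are
defined.

Let $\Gamma=\partial\Omega$, let $\nu$ be the outer unit normal, and
let $\gamma:H^1(\Omega)\to L^2(\Gamma)$ be the trace. We regard the
Neumann Laplacian $H$ of $\Omega$ also as a map from $H^1(\Omega)$ to
its dual. Thus $(H-\lambda)w=f+\gamma^*g$ means that
\[
  \mathfrak a_\lambda(w,\phi):=\int_\Omega
  (\nabla w\cdot\nabla\phi-\lambda w\phi)\,dx
  =\ip f\phi+\ip g{\gamma\phi}\quad\text{for all }\phi\in H^1(\Omega).
\]
We use one non-elementary result, the sharp bound for the interior
impedance problem.

\begin{theorem}[{\cite[Theorem 1.8]{BSW}}]\label{t:BSW}
  Let $\Omega$ be a bounded $C^\infty$ domain. There is $C>0$ such
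  that, for $\mu\geq1$, $f\in L^2(\Omega;\mathbb C)$ and
  $g\in L^2(\Gamma;\mathbb C)$, the $H^1$-solution of
  $-\Delta w-\mu^2w=f$ in $\Omega$, $\partial_\nu w-i\mu w=g$ on
  $\Gamma$, satisfies $\|\nabla w\|+\mu\|w\|\leq C(\|f\|+\|g\|)$.
\end{theorem}

The statement in \cite{BSW} is written for $N=2,3$. As pointed out in
\cite[Section 1]{BSW}, it holds for every $N\geq2$; it is deduced from
the energy decay theorem of \cite{BLR}. We need the following
immediate consequence:
\begin{equation}\label{eq:obs}
  (H-\mu^2)w=f+\gamma^*g\quad\Longrightarrow\quad
  \|w\|\leq C\big(\mu^{-1}\|f\|+\mu^{-1}\|g\|+\|\gamma w\|\big).
\end{equation}

Let $K=(H+\mu^2)^{-1}$ and $R=\mu^2K$. By the weak maximum principle,
$R$ and $K\gamma^*$ preserve positivity. Moreover $R1=1$ and
$\|Rz\|_{H^1(\Omega)}\leq C\mu\|z\|$.

\begin{lemma}\label{l:K}
  For every $q\in L^2(\Gamma)$ we have
  $\|K\gamma^*q\|_{H^1(\Omega)}\leq C\mu^{-1/2}\|q\|$ and
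  $\|\gamma K\gamma^*q\|\leq C\mu^{-1}\|q\|$. Furthermore,
  $K\gamma^*1\leq C\mu^{-1}$ in $\Omega$. Here $C$ depends only on
  $\Omega$.
\end{lemma}
\begin{proof}
  For $v=K\gamma^*q$, the trace inequality gives
  \[
    c\mu\|\gamma v\|^2\leq\|\nabla v\|^2+\mu^2\|v\|^2=\ip q{\gamma v},
  \]
  and the first two bounds follow. Let
  $b\in C^\infty(\overline\Omega)$ be non-negative and equal to
  $\operatorname{dist}(\cdot,\Gamma)$ near $\Gamma$, and let
  $M=2\max|\nabla b|$. The function $\bar v=M\mu^{-1}e^{-\mu b/M}$
  satisfies $\partial_\nu\bar v=1$ and, for large $\mu$,
  $-\Delta\bar v+\mu^2\bar v\geq0$. Hence $K\gamma^*1\leq\bar v$.
\end{proof}

Let $X=L^2(\Gamma)^3\times L^2(\Omega)$, with elements $\xi=(y,p,q,z)$.
For $\e\in(0,1)$ we set $\beta=\e\mu$ and define the symmetric
bilinear form
\begin{equation}\label{eq:B}
\begin{aligned}
  \mathcal B(\xi,\xi')={}&\beta\big(\ip y{p'}+\ip p{y'}\big)
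  -\beta\big(\ip p{q'}+\ip q{p'}\big)\\
  &+2\beta\big(\ip q{\gamma Rz'}+\ip{\gamma Rz}{q'}\big)
  +\mu^2\ip{(2R-1)z}{z'} .
\end{aligned}
\end{equation}
Since $\mu^2(2R-1)=-(H-\mu^2)R$, the last term is a bounded version of
the negative copy of $\Omega$. The variables $p$ and $q$ link it to
the trace $y$.

\begin{proposition}\label{p:model}
  There is $\e_0>0$, depending only on $\Omega$, such that the
  following holds for $\e\leq\e_0$. Let $f\in L^2(\Omega)$, $g\in X$,
  $u\in H^1(\Omega)$ and $\xi=(\gamma u,p,q,z)\in X$. Assume that
  \begin{equation}\label{eq:model}
    \mathfrak a_{\mu^2}(u,\phi)+\mathcal B(\xi,\xi')
    =\ip f\phi+\ip g{\xi'}
  \end{equation}
  for all $\phi\in H^1(\Omega)$ and all
  $\xi'=(\gamma\phi,p',q',z')\in X$. Then
  \[
    \|u\|+\|\xi\|\leq C\mu^{-1}(\|f\|+\|g\|).
  \]
\end{proposition}
\begin{proof}
  Writing $g=(g_1,g_2,g_3,g_4)$, identity \eqref{eq:model} is
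  equivalent to
  \begin{gather}
    (H-\mu^2)u=f+\gamma^*(g_1-\beta p),\label{eq:u}\\
    \beta(\gamma u-q)=g_2,\qquad \beta(2\gamma Rz-p)=g_3,\qquad
    2\beta R\gamma^*q+\mu^2(2R-1)z=g_4.\label{eq:pqz}
  \end{gather}
  Let $v=Rz+\beta K\gamma^*q$. The last equation in \eqref{eq:pqz}
  reads $\mu^2z=2\mu^2v-g_4$. Since
  $(H+\mu^2)v=\mu^2z+\beta\gamma^*q$, we obtain
  \begin{equation}\label{eq:v}
    (H-\mu^2)v=-g_4+\beta\gamma^*q .
  \end{equation}
  The other two equations in \eqref{eq:pqz} become
  \begin{equation}\label{eq:traces}
    \gamma u=q+\frac{g_2}\beta,\qquad
    \gamma v=\frac p2+\beta\gamma K\gamma^*q+\frac{g_3}{2\beta}.
  \end{equation}
  By Lemma \ref{l:K} we can choose $\e_0$ so that
  $\|\beta\gamma K\gamma^*q\|\leq\frac12\|q\|$. Let $S=\|p\|+\|q\|$ and
  $F=\mu^{-1}(\|f\|+\|g\|)$. Applying \eqref{eq:obs} to \eqref{eq:u}
  and \eqref{eq:v}, and using \eqref{eq:traces}, we find
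  \begin{equation}\label{eq:SF}
    \|u\|+\|v\|+\|\gamma u\|+\|\gamma v\|+\|z\|\leq C(S+F).
  \end{equation}
  We now test \eqref{eq:u} with $v$ and \eqref{eq:v} with $u$. The
  left-hand sides agree, so that
  \[
    \ip q{\gamma u}+\ip p{\gamma v}
    =\beta^{-1}\big(\ip fv+\ip{g_1}{\gamma v}+\ip{g_4}u\big)
    \leq CF(S+F).
  \]
  On the other hand, \eqref{eq:traces} gives
  \[
    \ip q{\gamma u}+\ip p{\gamma v}
    \geq\|q\|^2+\tfrac12\|p\|^2-\tfrac12\|p\|\|q\|-CFS
    \geq\tfrac18S^2-CFS .
  \]
  Therefore $S\leq CF$, and the conclusion follows from \eqref{eq:SF}.
\end{proof}

The passage from tubes to graphs produces errors that are small only
against regular test functions. The next statement allows for them.

\begin{corollary}\label{c:model}
  Let $\delta=\delta(\mu)>0$ be negligible. In Proposition
  \ref{p:model}, assume that \eqref{eq:model} holds only for
  $\phi\in C^1(\overline\Omega)$, and only up to an error of modulus
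  at most $\delta(\|\phi\|_{C^1}+\|\xi'\|)$. Then
  \[
    \|u\|+\|\xi\|\leq C\mu^{-1}(\|f\|+\|g\|)
    +\negl\big(1+\|u\|_{H^1(\Omega)}\big).
  \]
\end{corollary}
\begin{proof}
  Taking $\phi=0$, we see that \eqref{eq:pqz} holds after changing
  $g_2,g_3,g_4$ by at most $\delta$ in norm. Let $g_0=g_1-\beta p$.
  Taking $p'=q'=z'=0$, we see that
  $L=(H-\mu^2)u-f-\gamma^*g_0$ satisfies
  $|L(\phi)|\leq C\delta\|\phi\|_{C^1}$.

  Let $t=\delta^{-1/(2N+4)}$, so that $1/t$ is negligible, and let $P$
  be the spectral projection of $H$ on $[0,t^2]$. Elliptic regularity
  and the Sobolev embedding give
  $\|P\phi\|_{C^1}\leq Ct^{N+2}\|\phi\|$. Hence
  $\|PL\|\leq C\delta^{1/2}$. The function
  \[
    \tilde u=Pu+(H-\mu^2)^{-1}(1-P)(f+\gamma^*g_0),
  \]
  where the inverse is taken on the range of $1-P$, solves
  \eqref{eq:u} with $f+PL$ in place of $f$. The difference
  $w=u-\tilde u$ lies in the range of $1-P$, and $t^2\geq2\mu^2$.
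  Consequently
  \[
    \|w\|+\|\gamma w\|\leq Ct^{-1/2}\|w\|_{H^1(\Omega)}
    \leq Ct^{-1/2}\big(\|u\|_{H^1(\Omega)}+\|f\|+\|g\|+\mu\|p\|\big).
  \]
  We apply Proposition \ref{p:model} to $(\tilde u,p,q,z)$, with $g_2$
  replaced by $g_2-\beta\gamma w$, and we absorb the term
  $Ct^{-1/2}\mu\|p\|$ in the left-hand side.
\end{proof}

\section{Construction of the perturbed domain}\label{s:constr}

We introduce two small scales,
\[
  h=\exp(-\mu^{1/6}),\qquad \rho=\exp(-\mu^{1/3}).
\]
For all fixed $a,b>0$, both $h^a$ and $h^{-b}\rho^a$ are negligible.

\subsection{The graph}
Let $\{x_i\}$ be a maximal $h$-separated subset of $\Gamma$, and let
$\{F_i\}$ be the associated Voronoi partition of $\Gamma$. In the same
way we partition $\Omega$ into cells $Q_j$. All cells have diameter at
most $2h$, and their measures satisfy $|F_i|\asymp h^{N-1}$ and
$|Q_j|\asymp h^N$. Let $\Pi$ denote averaging over cells, in
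$L^2(\Gamma)$, in $L^2(\Omega)$, and componentwise in $X$. Extending
functions to $\R^N$, and using the scaled Poincar\'e and trace
inequalities on balls of radius $3h$, we have
\begin{equation}\label{eq:Pi}
  \|(1-\Pi)v\|+\|(1-\Pi)\gamma v\|\leq Ch^{1/2}\|v\|_{H^1(\Omega)} .
\end{equation}

We identify $X_h=\Pi X$ with the space of functions on a finite set of
vertices: three vertices $\mathsf y_i,\mathsf p_i,\mathsf q_i$ for each
$F_i$, and one vertex $\mathsf z_j$ for each $Q_j$. Then
$\|\xi\|^2=\sum_\alpha m_\alpha\xi_\alpha^2$, where $m_\alpha$ is the
measure of the cell of the vertex $\alpha$. The vertices other than
the $\mathsf y_i$ are called \emph{inner}.

To keep the network free of low eigenvalues, we add to $\mathcal B$
the lower order form
\[
  \mathcal G(\xi,\xi')=\mu^{1/2}\Big(\int_\Gamma p\int_\Omega z'
  +\int_\Omega z\int_\Gamma p'\Big).
\]
For $\xi,\xi'\in X_h$ we can write
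\begin{equation}\label{eq:graph}
  (\mathcal B+\mathcal G)(\xi,\xi')
  =\sum_ec_e\big(\xi_{e_-}\xi'_{e_+}+\xi_{e_+}\xi'_{e_-}\big),
\end{equation}
where the edges $e=(e_-,e_+)$ and the coefficients $c_e$ are the
following:
\[
\begin{array}{c|c@{\qquad\quad}c|c}
  e&c_e&e&c_e\\ \hline
  \rule{0pt}{13pt}(\mathsf y_i,\mathsf p_i)&\beta|F_i|
  &(\mathsf q_i,\mathsf z_j)&2\beta\int_{F_i}\gamma R1_{Q_j}\\[4pt]
  (\mathsf p_i,\mathsf q_i)&-\beta|F_i|
  &(\mathsf z_j,\mathsf z_l),\ j<l&2\mu^2\int_{Q_j}R1_{Q_l}\\[4pt]
  (\mathsf p_i,\mathsf z_j)&\mu^{1/2}|F_i||Q_j|
  &(\mathsf z_j,\mathsf z_j)&\mu^2\big(\int_{Q_j}R1_{Q_j}-\frac12|Q_j|\big)
\end{array}
\]
Edges with $c_e=0$ are deleted. There are at most $Ch^{-2N}$ edges. We
call the edges $(\mathsf y_i,\mathsf p_i)$ \emph{long} and all the
others \emph{short}. Since $R$ preserves positivity, $R1=1$, and
$R\gamma^*1\leq C\mu$ by Lemma \ref{l:K}, we have at every vertex
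$\alpha$
\begin{equation}\label{eq:rows}
  \sum_{e\ni\alpha,\ e\text{ short}}|c_e|\leq C\mu^2m_\alpha,\qquad
  \sum_{e\ni\alpha,\ e\text{ long}}|c_e|\leq\mu\, m_\alpha .
\end{equation}

\subsection{The tubes}
The sign of $c_e$ will be encoded in the length $\ell_e$ of a tube,
and its modulus in the cross-section. Let $w_e=|c_e|/\mu$. For
$s\in[0,\ell_e]$ we set
\[
  \psi_e(s)=\begin{cases}
    \sqrt{w_e}\,\exp(-\Lambda_es),\quad\Lambda_e=\mu^{1/3}/\ell_e,
    &\text{if $e$ is long},\\
    \sqrt{w_e}\,\rho,\quad\Lambda_e=0,&\text{if $e$ is short}.
  \end{cases}
\]
Thus $\psi_e'=-\Lambda_e\psi_e$, and $\psi_e=\sqrt{w_e}\,\rho$ at every
inner end. Given a unit speed arc $\sigma_e:[0,\ell_e]\to\R^N$, let
$T_e$ be the union, over $0<s<\ell_e$, of the open normal discs with
center $\sigma_e(s)$ and $(N-1)$-dimensional measure $\psi_e(s)^2$. We
denote their radii by $r_e(s)$.

\begin{lemma}\label{l:geom}
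  If $\e$ is small enough, depending only on $\Omega$ and
  $\mathcal O$, then for large $\mu$ there exist smooth arcs
  $\sigma_e$ and open balls $B_\alpha$, one for each inner vertex, of
  common radius $r_0\leq h^{-C}\rho^{2/(N-1)}$, with the following
  properties.
  \begin{enumerate}[\rm (i)]
  \item $|\ell_e-\ell_e^0|\leq C\mu^{-3}$, where
    $\sin(\mu\ell^0_e)=-\operatorname{sgn}c_e$. For long edges
    $c\leq\ell_e^0\leq C$, and for short edges
    $\mu\ell_e^0\in\{\pi/2,3\pi/2\}$.
  \item The closed tubes are embedded and pairwise disjoint. The
    closed balls are pairwise disjoint and do not meet
    $\overline\Omega$. All of them lie in $\mathcal O$. Moreover
    $r_e\leq h$, and $r_e|\sigma_e''|$ is negligible, uniformly in
    $e$.
  \item The arc of $(\mathsf y_i,\mathsf p_i)$ begins as
    $\sigma_e(s)=x_i+(s-h)\nu(x_i)$, $0\leq s\leq4h$. At an inner
    vertex $\alpha$, an arc ends at distance $r_0/2$ from the center
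    of $B_\alpha$, is radial along a length $4r_0$, and has
    $r_e=o(r_0)$ there.
  \end{enumerate}
  We call the portions of the tubes described in {\rm (iii)} the
  \emph{end zones}. A closed tube meets
  $\overline\Omega\cup\bigcup_\alpha\overline{B_\alpha}$ only in the
  halves of its end zones adjacent to its ends.
\end{lemma}
\begin{proof}
  Fix $\tau>0$ such that $(x,t)\mapsto x+t\nu(x)$ embeds
  $\Gamma\times[-4\tau,4\tau]$ into $\mathcal O$. The shell
  $\Sigma=\{\tau<t<4\tau\}$ is connected because $\Gamma$ is. Fix a
  point $o$ with $t=3\tau$. The \emph{pillars}
  $\{x_i+t\nu(x_i):-h\leq t\leq2\tau\}$ are at mutual distance at
  least $ch$, with $c$ independent of $\e$.

  \emph{Polygonal lines of the right length.} By compactness, the top
  of each pillar can be joined to $o$ by a polygonal line with a
  bounded number of sides, inside a fixed compact subset of $\Sigma$.
  We append an equilateral triangle based at $o$, with perimeter in
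  $[2\pi/\mu,4\pi/\mu]$, so that the total length $\ell_e^0$, pillar
  included, satisfies $\sin(\mu\ell_e^0)=-1$. This represents the long
  edges. Each short edge is represented by an equilateral triangle
  based at $o$, with perimeter $\ell_e^0$ as in (i).

  \emph{General position.} We keep the pillars fixed. All the other
  corners are called \emph{free}; the ends belonging to one inner
  vertex $\alpha$ count as a single free corner $o_\alpha$. We move
  the free corners independently and uniformly in balls of radius
  $\mu^{-3}$. This changes each length by at most $C\mu^{-3}$. For
  $\kappa=h^{C_1}$ with $C_1>4$, consider these conditions:
  \begin{enumerate}[(a)]
  \item distinct corners are at distance at least $\kappa^{1/4}$;
  \item each corner is at distance at least $\kappa^{1/2}$ from every
    side of which it is not an endpoint;
  \item sides with no common endpoint are at distance at least
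    $\kappa$.
  \end{enumerate}
  The instances involving only pillars hold automatically. If another
  instance fails while the preceding conditions hold, then some free
  corner lies within $C\kappa^{1/4}$ of a point, a line or a
  two-dimensional plane determined by the other corners. For (a), and
  for (b) at a free corner, this is clear. If (b) fails for a fixed
  corner $x$ and a side $[a,b]$ with $b$ free, then $b$ is within
  $C\kappa^{1/4}$ of the line through $a$ and $x$. If (c) fails for
  $[a,b]$, with $b$ free, and a side $I$, then $b$ is within
  $C\kappa^{1/2}$ of a plane containing $a$ and $I$. As $N\geq3$, each
  such event has probability at most $C\mu^3\kappa^{1/4}$. There are
  at most $Ch^{-4N}$ instances. Hence, for $C_1=20N$, some choice of
  the corners satisfies (a)--(c). By (b), two sides with a common
  endpoint then form an angle of at least $c\kappa^{1/2}$.

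  \emph{Thickening.} We round off each interior corner within distance
  $\kappa^2$, with curvature at most $\kappa^{-C}$. We let
  $r_0=\kappa^{-1}\rho^{2/(N-1)}$ and $B_\alpha=B(o_\alpha,r_0)$, and we
  remove a length $r_0/2$ from each inner end. The lengths change by a
  negligible amount, so (i) holds. Along the pillars
  $r_e\leq C\e^{1/(N-1)}h$, with $C$ independent of $\e$, so these
  parts of the tubes are disjoint if $\e$ is small. In $\Sigma$ all
  radii are at most $\rho^c$, which is smaller than any fixed power of
  $\kappa$. Within distance $\kappa$ of $o_\alpha$ the radii are at
  most $\kappa r_0$, because the $w_e$ are negligible, while the
  truncated rays are at mutual distance at least $c\kappa^{1/2}r_0$.
  Together with (a)--(c), these facts give the remaining assertions.
\end{proof}

We now fix $\e\leq\e_0$ as in Lemma \ref{l:geom} and define
\[
  D_\mu=\Omega\cup\bigcup_\alpha B_\alpha\cup\bigcup_eT_e .
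\]
Each inner vertex is joined to some $\mathsf y_i$ by a path in the
graph, so $D_\mu$ is connected. Its boundary is obtained from $\Gamma$
and the spheres $\partial B_\alpha$ by removing disjoint discs and
attaching cylinders transversally. Hence $D_\mu$ is a Lipschitz domain
and, since $N\geq3$, its boundary is connected.

\section{Reduction to the graph}\label{s:tubes}

On $T_e$ we use coordinates $(s,\zeta)$, $|\zeta|<r_e(s)$, given by a
parallel normal frame. The Euclidean metric is $J^2ds^2+|d\zeta|^2$,
where $|J-1|\leq r_e|\sigma_e''|$ is negligible. For
$u\in H^1(D_\mu)$, let $U_e(s)$ be the mean of $u$ over the
cross-section at $s$, and let $W_e=\psi_eU_e$. Then
\begin{equation}\label{eq:Uprime}
  U_e'\ \text{ is the cross-sectional mean of }\
  \partial_su+\frac{r_e'}{r_e}\,\zeta\cdot\nabla_\zeta u,
  \qquad |r_e'|\leq C\mu^{1/3}h .
\end{equation}
From this and the Poincar\'e inequality on discs we get
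\begin{equation}\label{eq:tube}
  \|\psi_eU_e'\|^2\leq2\int_{T_e}|\nabla u|^2,\qquad
  \int_{T_e}u^2\leq2\|W_e\|^2+Ch^2\int_{T_e}|\nabla u|^2 .
\end{equation}

We associate with $u$ the vector $\xi=(y,p,q,z)\in X_h$ given by
\[
  y=\Pi\gamma u,\qquad
  \xi_\alpha=\frac\rho{|B_\alpha|}\int_{B_\alpha}u\,dx
  \quad\text{for inner }\alpha ,
\]
where $\gamma u$ is the trace of $u|_\Omega$. Since
$|B_\alpha|\rho^{-2}\leq h^{-C}\rho^{2/(N-1)}$ and $m_\alpha\geq ch^N$,
we have
\begin{equation}\label{eq:ball}
  |B_\alpha|\rho^{-2}\leq\negl\,m_\alpha,\qquad
  \int_{B_\alpha}u^2\leq\negl\Big(m_\alpha\xi_\alpha^2
  +\int_{B_\alpha}|\nabla u|^2\Big).
\end{equation}

\begin{lemma}\label{l:ends}
  For every $u\in H^1(D_\mu)$,
  \[
    \sum_e\Big(|W_e(0)-\sqrt{w_e}\,\xi_{e_-}|^2
    +|W_e(\ell_e)-\sqrt{w_e}\,\xi_{e_+}|^2\Big)
    \leq\negl\,\|u\|^2_{H^1(D_\mu)} .
  \]
\end{lemma}
\begin{proof}
  At an inner vertex $\alpha$, each term is at most the integral of
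  $|u-\xi_\alpha/\rho|^2$ over the end disc. By the trace and
  Poincar\'e inequalities in $B_\alpha$, this is at most
  $Cr_0\int_{B_\alpha}|\nabla u|^2$. The sum of these terms has the
  required bound, because $h^{-2N}r_0$ is negligible.

  At $\mathsf y_i$, the end disc lies in $\Omega$. Let
  $\tilde u\in H^1(\R^N)$ be the image of $u|_\Omega$ under a fixed
  extension operator. We compare the means of $u$ over the disc and
  over $F_i$ with the mean of $\tilde u$ over $B(x_i,3h)$. As
  $w_e\leq|F_i|$, the same inequalities bound the term by
  $Ch\int_{B(x_i,3h)}|\nabla\tilde u|^2$. These balls have bounded
  overlap.
\end{proof}

The exponential profile of the long tubes and the edges coming from
$\mathcal G$ make the perturbation small.

\begin{proposition}\label{p:small}
  The domain $D_\mu$ is a $C\mu^{-1/3}$-enlargement of $\Omega$.
  Moreover, $\|\xi\|\leq C\|u\|_{H^1(D_\mu)}$ for every
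  $u\in H^1(D_\mu)$.
\end{proposition}
\begin{proof}
  Let $\|u\|_{H^1(D_\mu)}=1$, so that $\|y\|\leq C$. On a long edge,
  \[
    W_e(s)=\exp(-\Lambda_es)W_e(0)
    +\int_0^s\exp(-\Lambda_e(s-t))\,\psi_e(t)U_e'(t)\,dt ,
  \]
  and the integral is at most $\Lambda_e^{-1/2}\|\psi_eU_e'\|$ in
  modulus. Here $\Lambda_e\asymp\mu^{1/3}$ and $w_e=\e|F_i|$. By Lemma
  \ref{l:ends} and \eqref{eq:tube},
  \begin{equation}\label{eq:long}
    \sum_{e\text{ long}}\big(\|W_e\|^2+|W_e(\ell_e)|^2\big)
    \leq C\mu^{-1/3},\qquad\text{and hence}\qquad
    \|p\|^2\leq C\mu^{-1/3}.
  \end{equation}
  On a short edge,
  \begin{equation}\label{eq:short}
    |W_e(s)-W_e(0)|^2\leq C\mu^{-1}\int_{T_e}|\nabla u|^2
    \quad\text{for all }s\in[0,\ell_e].
  \end{equation}
  With Lemma \ref{l:ends}, this gives
  $\sum_{e\text{ short}}|c_e||\xi_{e_+}-\xi_{e_-}|^2\leq C$. Keeping only
  the edges $(\mathsf p_i,\mathsf q_i)$ and
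  $(\mathsf p_i,\mathsf z_j)$, we obtain
  \[
    \beta\|p-q\|^2+\mu^{1/2}\int_\Gamma\int_\Omega|p(x)-z(x')|^2
    \,dx'\,dS(x)\leq C .
  \]
  Thus $\|q\|^2+\|z\|^2\leq C\mu^{-1/3}$, and in particular
  $\|\xi\|\leq C$. Next, by \eqref{eq:short}, Lemma \ref{l:ends} and
  \eqref{eq:rows},
  \[
    \sum_{e\text{ short}}\|W_e\|^2
    \leq C\mu^{-2}\sum_{e\text{ short}}|c_e|\,\xi_{e_-}^2+C\mu^{-2}
    \leq C\big(\|p\|^2+\|q\|^2+\|z\|^2+\mu^{-2}\big)\leq C\mu^{-1/3}.
  \]
  Combining this with \eqref{eq:long}, \eqref{eq:tube} and
  \eqref{eq:ball} yields
  $\int_{D_\mu\setminus\Omega}u^2\leq C\mu^{-1/3}$.
\end{proof}

We next show that eigenfunctions satisfy the equations of the graph up
to negligible errors.

\begin{lemma}\label{l:weak}
  Let $u$ be an $L^2$-normalized Neumann eigenfunction of $D_\mu$,
  with eigenvalue $\lambda\leq2\mu^2$. Let
  $\phi\in C^1(\overline\Omega)$, let $\xi'\in X_h$ have first component
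  $\Pi\gamma\phi$, and let $Z_e\in C^2([0,\ell_e])$ satisfy
  \begin{equation}\label{eq:Zends}
    Z_e(0)=\sqrt{w_e}\,\xi'_{e_-},\qquad
    Z_e(\ell_e)=\sqrt{w_e}\,\xi'_{e_+}.
  \end{equation}
  Set
  $\mathcal S^2=\|\phi\|_{C^1}^2+\|\xi'\|^2+\sum_e\|Z_e\|_{C^1}^2$. Then
  \[
    \mathfrak a_\lambda(u,\phi)+\sum_e\Big(
    \big[(Z_e'+\Lambda_eZ_e)W_e\big]_0^{\ell_e}
    -\int_0^{\ell_e}\big(Z_e''+(\lambda-\Lambda_e^2)Z_e\big)W_e\,ds\Big)
    =\negl\,\mathcal S .
  \]
\end{lemma}
\begin{proof}
  Let $V_e=Z_e/\psi_e$, and extend $\phi$ to $\R^N$ with comparable
  $C^1$-norm. We define $v\in H^1(D_\mu)$ by $v=\phi$ in $\Omega$,
  $v=\xi'_\alpha/\rho$ in $B_\alpha$, and $v=V_e(s)$ in $T_e$ outside
  the end zones. In the half of an end zone adjacent to the end of the
  tube, $v$ equals $\phi$ or $\xi_\alpha'/\rho$, according to the
  vertex. In the other half we pass to $V_e$ by a cut-off that is
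  linear in $s$.

  By \eqref{eq:Zends}, the end value of $V_e$ is the mean of $\phi$ on
  $F_i$, or $\xi'_\alpha/\rho$, respectively. So the two functions
  being glued differ by at most a constant times the length of the
  zone times the sum of their Lipschitz constants there. Also,
  $\psi_e$ varies by a bounded factor in a zone, and
  $\psi_e(|V_e|+|V_e'|)\leq C\mu\|Z_e\|_{C^1}$. Hence the squared
  $H^1$-norms of $v$ and $V_e$ in an end zone are at most
  \[
    Ch\mu^2\|Z_e\|_{C^1}^2+Ch|F_i|\,\|\phi\|_{C^1}^2,
  \]
  where the second term occurs only at $\mathsf y_i$. The sum over all
  zones is $\negl\mathcal S^2$. By \eqref{eq:ball}, so is
  $\sum_\alpha\|v\|_{H^1(B_\alpha)}^2$. Testing the equation of $u$
  with $v$, and using $\|u\|_{H^1(D_\mu)}\leq C\mu$, we obtain
  \[
    \mathfrak a_\lambda(u,\phi)+\sum_e\int_{T_e}
    (\nabla u\cdot\nabla V_e-\lambda uV_e)\,dx=\negl\,\mathcal S .
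  \]
  In coordinates, the integral over $T_e$ equals
  $\iint(J^{-1}\partial_su\,V_e'-\lambda JuV_e)\,d\zeta\,ds$. By
  \eqref{eq:Uprime}, it differs from
  \[
    \int_0^{\ell_e}\psi_e^2\,(U_e'V_e'-\lambda U_eV_e)\,ds
  \]
  by at most $\negl\|u\|_{H^1(T_e)}\|Z_e\|_{C^1}$. Since the tubes are
  disjoint, these errors add up to $\negl\mathcal S$. It remains to
  integrate by parts, using $\psi_e^2V_e'=\psi_e(Z_e'+\Lambda_eZ_e)$
  and $(\psi_e^2V_e')'=\psi_e(Z_e''-\Lambda_e^2Z_e)$.
\end{proof}

\section{Opening of the gaps}\label{s:proofs}

We now combine Lemma \ref{l:weak} with the estimate for the model
problem.

\begin{proposition}\label{p:gap}
  There is $\theta>0$ such that, for all large $\mu$, the domain
  $D_\mu$ has no Neumann eigenvalue in
  $[\mu^2-\theta\mu,\ \mu^2+\theta\mu]$.
\end{proposition}
\begin{proof}
  In this proof the constants $C$ do not depend on $\theta\in(0,1)$,
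  and $\mu$ is large in terms of $\theta$. Suppose that $u$ is an
  $L^2(D_\mu)$-normalized eigenfunction with eigenvalue $\lambda$, and
  that $|\lambda-\mu^2|\leq\theta\mu$. Let $\xi$ and $W_e$ be
  associated with $u$. By Proposition \ref{p:small},
  $\|\xi\|\leq C\mu$.

  Let $k_e=(\lambda-\Lambda_e^2)^{1/2}$. Set $\theta_e=\theta$ for long
  edges and $\theta_e=\theta/\mu$ for short edges. Since
  $\Lambda_e\leq C\mu^{1/3}$, we have $|k_e-\mu|\leq2\theta$, and Lemma
  \ref{l:geom}(i) gives
  \begin{equation}\label{eq:phase}
    |k_e\ell_e-\mu\ell_e^0|+\frac{|k_e-\mu|+\Lambda_e}{\mu}
    \leq C\theta_e .
  \end{equation}
  We take $\theta$ so small that $|\sin(k_e\ell_e)|\geq1/2$ for all
  $e$.

  \emph{Step 1: the discrete equation.} Given $\phi$ and $\xi'$ as in
  Lemma \ref{l:weak}, let $Z_e$ solve $Z_e''+k_e^2Z_e=0$ with the end
  values \eqref{eq:Zends}. By \eqref{eq:rows},
  $\sum_e\|Z_e\|_{C^1}^2\leq C\mu^3\|\xi'\|^2$. In the boundary terms of
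  Lemma \ref{l:weak}, we replace the end values of $W_e$ by
  $\sqrt{w_e}\,\xi_{e_\pm}$. By Lemma \ref{l:ends}, the total error is
  $\negl\|\xi'\|$. The term of the edge $e$ then becomes
  \begin{multline*}
    -\frac{w_ek_e}{\sin(k_e\ell_e)}
    \big(\xi_{e_-}\xi'_{e_+}+\xi_{e_+}\xi'_{e_-}\big)
    +w_ek_e\cot(k_e\ell_e)
    \big(\xi_{e_-}\xi'_{e_-}+\xi_{e_+}\xi'_{e_+}\big)\\
    +w_e\Lambda_e\big(\xi_{e_+}\xi'_{e_+}-\xi_{e_-}\xi'_{e_-}\big).
  \end{multline*}
  Recall that $w_e\mu=|c_e|$ and
  $\sin(\mu\ell_e^0)=-\operatorname{sgn}c_e$. By \eqref{eq:phase}, the
  expression above differs from the term of $e$ in \eqref{eq:graph} by
  at most
  \[
    C\theta_e|c_e|\,(|\xi_{e_-}|+|\xi_{e_+}|)(|\xi'_{e_-}|+|\xi'_{e_+}|).
  \]
  By \eqref{eq:rows},
  $\sum_{e\ni\alpha}\theta_e|c_e|\leq C\theta\mu\,m_\alpha$. So the sum
  of these differences is a linear function of $\xi'\in X_h$ of norm
  at most $C\theta\mu\|\xi\|$. The same bound holds for
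  $\mathcal G(\xi,\cdot)$, whose norm is at most $C\mu^{1/2}\|\xi\|$.
  Therefore there is $g\in X_h$ with $\|g\|\leq C\theta\mu\|\xi\|$ such
  that, with $f=(\lambda-\mu^2)u|_\Omega$,
  \begin{equation}\label{eq:disc}
    \mathfrak a_{\mu^2}(u,\phi)+\mathcal B(\xi,\xi')
    =\ip f\phi+\ip g{\xi'}+\negl\big(\|\phi\|_{C^1}+\|\xi'\|\big).
  \end{equation}

  \emph{Step 2: $u$ is negligible in $\Omega$.} Let
  $\hat\xi=(\gamma u,p,q,z)$, so that $\xi=\Pi\hat\xi$. For any
  $\hat\xi'=(\gamma\phi,p',q',z')\in X$, definition \eqref{eq:B} gives
  \begin{multline*}
    \mathcal B(\hat\xi,\hat\xi')-\mathcal B(\xi,\Pi\hat\xi')
    =\beta\ip{(1-\Pi)\gamma u}{p'}+2\beta\ip{(1-\Pi)\gamma Rz}{q'}\\
    +2\ip{(1-\Pi)(\beta R\gamma^*q+\mu^2Rz)}{z'} .
  \end{multline*}
  This is $\negl\|\hat\xi'\|$ by \eqref{eq:Pi} and Lemma \ref{l:K}.
  Hence \eqref{eq:disc}, with $\xi'=\Pi\hat\xi'$, shows that
  $(u|_\Omega,\hat\xi)$ satisfies the assumptions of Corollary
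  \ref{c:model}. It follows that
  \[
    \|u\|_{L^2(\Omega)}+\|\hat\xi\|
    \leq C\theta\big(\|u\|_{L^2(\Omega)}+\|\hat\xi\|\big)+\negl .
  \]
  We fix $\theta$ so that $C\theta\leq1/2$. Then $\|u\|_{L^2(\Omega)}$
  and $\|\xi\|$ are negligible.

  \emph{Step 3: $u$ is negligible in the network.} By Step 2, Lemma
  \ref{l:ends} and \eqref{eq:rows}, the sum
  $\sum_e(|W_e(0)|^2+|W_e(\ell_e)|^2)$ is negligible. We apply Lemma
  \ref{l:weak} again, now with $\phi=0$, $\xi'=0$, and $Z_e$ solving
  \[
    Z_e''+k_e^2Z_e=-W_e,\qquad Z_e(0)=Z_e(\ell_e)=0 .
  \]
  Since $|\sin(k_e\ell_e)|\geq1/2$ and $\ell_e\leq C$, the explicit
  Green function gives $\|Z_e\|_{C^1}\leq C\|W_e\|$. We obtain
  \[
    \sum_e\|W_e\|^2\leq\negl\Big(\sum_e\|W_e\|^2\Big)^{1/2}.
  \]
  By \eqref{eq:tube}, \eqref{eq:ball} and Step 2, $\|u\|_{L^2(D_\mu)}$
  is negligible. This contradicts the normalization.
\end{proof}

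To obtain Theorem \ref{t:one}, it remains to smooth the boundary.

\begin{proof}[Proof of Theorem \ref{t:one}]
  Fix a large $\mu$. The boundary of $D_\mu$ is smooth except along
  finitely many disjoint re-entrant edges, where two smooth
  hypersurfaces meet transversally. Filling in these edges at scales
  tending to zero, we get admissible domains $D^j\supset D_\mu$ with
  closure in $\mathcal O$. They satisfy a uniform cone condition, and
  $|D^j\setminus D_\mu|\to0$. The H\"older and Sobolev inequalities
  give
  \[
    \int_{D^j\setminus D_\mu}u^2\,dx
    \leq C_\mu|D^j\setminus D_\mu|^{2/N}\|u\|^2_{H^1(D^j)},
  \]
  with $C_\mu$ independent of $j$. By Lemma \ref{l:stab} and
  Propositions \ref{p:small} and \ref{p:gap}, the domain
  $\Omega_\mu=D^j$ has the required properties, with $c=\theta$, for
  $j$ large.
\end{proof}

We now carry out the iteration.

\begin{proof}[Proof of Theorem \ref{t:main}]
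  Let $\Omega^0=\Omega$ and $\eta_1=\eta/2$. Suppose that an admissible
  domain $\Omega^{j-1}$ with closure in $\mathcal O$ and a number
  $\eta_j>0$ have been chosen. Let $c_j$ be the constant $c$ given by
  Theorem \ref{t:one} for $\Omega^{j-1}$. For $\mu_j\geq j$ large
  enough, we have $\omega\leq c_j$ on $[\mu_j^2/2,\infty)$, and Theorem
  \ref{t:one} provides an admissible $\eta_j$-enlargement $\Omega^j$
  of $\Omega^{j-1}$, with closure in $\mathcal O$ and no eigenvalue in
  \[
    I_j=[\mu_j^2-c_j\mu_j,\ \mu_j^2+c_j\mu_j].
  \]
  We apply Lemma \ref{l:stab} to the two eigenvalues of $\Omega^j$
  adjacent to $I_j$. It yields $\eta_{j+1}\in(0,\eta_j/2]$ such that
  $\lambda_k(D)\notin I_j$ for every $k$ and every
  $2\eta_{j+1}$-enlargement $D$ of $\Omega^j$.

  Let $\Omega_\infty=\bigcup_j\Omega^j$. This is a connected open
  subset of $\mathcal O$, and it is a $2\eta_{j+1}$-enlargement of
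  $\Omega^j$ for every $j\geq0$. In particular, it is an
  $\eta$-enlargement of $\Omega$. The embedding
  $H^1(\Omega_\infty)\subset L^2(\Omega_\infty)$ is the norm limit of
  the maps $u\mapsto u1_{\Omega^j}$, which are compact by Rellich's
  theorem. Hence it is compact. By construction, no eigenvalue of
  $\Omega_\infty$ lies in any $I_j$.

  Let $k=k(j)$ be the largest index with $\lambda_k\leq\mu_j^2$. By
  \eqref{eq:upper} with $t=3\mu_j^2/4$, we have
  $\lambda_k\geq\mu_j^2/2$ for large $j$. Thus $k(j)\to\infty$ and
  \[
    \lambda_{k+1}-\lambda_k\geq2c_j\mu_j
    \geq\omega(\lambda_k)\sqrt{\lambda_k}.\qedhere
  \]
\end{proof}

We end with the application to reaction-diffusion systems.

\begin{proof}[Proof of Corollary \ref{c:im}]
  We use the following theorem \cite{Mik,Rom}; see \cite[Theorem
  2.1]{Zel14}. Let $A$ be a positive self-adjoint operator with
  compact inverse in a Hilbert space, and let $F$ be a globally
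  Lipschitz map of that space, with constant $L$. If two consecutive
  eigenvalues of $A$ differ by more than $2L$, then
  $\partial_tu+Au=F(u)$ has an inertial manifold.

  Let $\Omega_\infty$ be given by Theorem \ref{t:main} with
  $\omega(t)=1/\log(2+t)$. In $L^2(\Omega_\infty;\R^m)$ take
  $A=1-d\Delta$, with Neumann conditions, and $F(u)=u+f(\cdot,u)$.
  Then $A$ has compact inverse and arbitrarily large gaps, so the
  theorem applies.
\end{proof}

\end{document}
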